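\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\Remark}{\noindent{\bf Remark}}

\newcommand{\df}{\colon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ov}{\overline}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Cok}}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\numberwithin{equation}{section}

\begin{document}

\title[Reduction of $\tau$-regular components]
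{An elementary proof of the reduction theorem for $\tau$-regular components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobi\'nski and Schr\"oer proved that the maximal rank presentations attached to a
generically $\tau$-regular component behave additively if and only if the component
has projective dimension at most one over a factor algebra.
We give a short proof of their theorem, including their description of the factor algebra.
The main step is a rank count for one block triangular $2\times 2$ matrix.
It takes the place of the Auslander-Reiten formulas, Voigt's Lemma and the
study of faithful and sincere components.
Only textbook facts are assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm


\section{Introduction and main results}\label{sec:intro}

We fix a finite-dimensional algebra $A$ over an algebraically closed field $K$.
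Modules are finite-dimensional left modules, and $\tau=\tau_A$ is the
Auslander-Reiten translation.

\subsection{Additive pairs of projective modules}
For projective modules $P_1$ and $P_0$, let $r(P_1,P_0)$ be the largest rank, as a
$K$-linear map, of a homomorphism $P_1\to P_0$.
A homomorphism attaining this value has \emph{maximal rank}.
We call the pair $(P_1,P_0)$ \emph{additive} if
$$
r(P_1^t,P_0^t)=t\cdot r(P_1,P_0)\quad\text{for all } t\ge 1.
$$
A pair which is not additive is given in \cite[Section~4.4]{BS26}.

\subsection{$\tau$-regular modules and components}
Let $\md(A,\bd)$ be the variety of modules with dimension vector $\bd$, and let
$\cO_M$ be the $\GL_\bd$-orbit of a point $M$.
Writing $\dim_M$ for the local dimension at $M$, put
$$
c(M):=\dim_M\md(A,\bd)-\dim\cO_M,
\qquad
E(M):=\dim\Hom_A(M,\tau M).
$$
The module $M$ is \emph{$\tau$-regular} if $c(M)=E(M)$.
An irreducible constructible subset of $\md(A,\bd)$ is
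\emph{(generically) $\tau$-regular} if one of its points is $\tau$-regular.
The $\tau$-regular irreducible components, for all $\bd$, form the set $\irr^\tau(A)$.
They go back to Geiss, Leclerc and Schr\"oer \cite{GLS12}.

For a component $\cZ$ of $\md(A,\bd)$, the modules isomorphic to
$N_1\oplus\cdots\oplus N_t$ with all $N_i\in\cZ$ form an irreducible constructible subset
$\cZ^t$ of $\md(A,t\bd)$.
The least projective dimension of a module in $\cZ$ is denoted by $\pdim_A(\cZ)$.
For $\cU\subseteq\md(A,\bd)$ let $I_\cU$ be the ideal of elements of $A$ which annihilate
every module in $\cU$.
It does not change if $\cU$ is replaced by its closure.
One calls $\cZ$ \emph{faithful} if $I_\cZ=0$.

\subsection{Main results}
The purpose of this note is a new proof of the following results of Bobi\'nski and Schr\"oer.

\begin{Thm}[{\cite[Theorem~1.5, Corollary~1.13]{BS26}}]\label{thm:main1}
Let $\cZ\in\irr^\tau(A)$, and let $M\in\cZ$ be a $\tau$-regular module with minimal
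projective presentation
$$
P_1\xrightarrow{f}P_0\to M\to 0.
$$
These conditions are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] Every $\cZ^t$ with $t\ge1$ is $\tau$-regular;
\item[(ii)] Every $M^t$ with $t\ge1$ is $\tau$-regular;
\item[(iii)] The pair $(P_1,P_0)$ is additive;
\item[(iv)] Some ideal $I$ of $A$ satisfies $I\cZ=0$ and $\pdim_{A/I}(\cZ)\le1$.
\end{itemize}
\end{Thm}

Since (i) does not involve $M$, conditions (ii) and (iii) hold for one $\tau$-regular
$M\in\cZ$ exactly when they hold for all of them.
If $\cZ$ is faithful, then (iv) reads $\pdim_A(\cZ)\le1$, and one recovers
\cite[Theorem~1.10]{BS26}.
In general there is a canonical choice for $I$.

\begin{Thm}[{\cite[Theorem~1.12, Corollary~1.13]{BS26}}]\label{thm:main2}
Suppose that $\cZ$ satisfies the conditions of Theorem~\ref{thm:main1}.
Then each $\cZ^t$ lies in a unique irreducible component $\cZ_t$.
For
$$
I_\infty:=\bigcap_{t\ge1}I_{\cZ_t}
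\text{\quad and \quad}
B:=A/I_\infty
$$
we have:
\begin{itemize}\itemsep2mm
\item[(i)] $I_{\cZ_1}\supseteq I_{\cZ_2}\supseteq\cdots$, and $I_{\cZ_t}=I_\infty$ for all large $t$.
Thus every $\cZ_t$ consists of $B$-modules, and it is faithful over $B$ for all large $t$;
\item[(ii)] $\pdim_B(\cZ_t)\le1$ for every $t\ge1$;
\item[(iii)] $\pdim_B(M)\le1$ for every $\tau_A$-regular $M\in\cZ$.
\end{itemize}
\end{Thm}

\begin{Cor}[{\cite[Theorem~1.6]{BS26}}]\label{cor:main3}
These conditions on $A$ are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $\cZ^t$ is $\tau$-regular whenever $\cZ\in\irr^\tau(A)$ and $t\ge1$;
\item[(ii)] $M^t$ is $\tau$-regular whenever $M$ is $\tau$-regular and $t\ge1$;
\item[(iii)] All pairs of projective $A$-modules are additive.
\end{itemize}
\end{Cor}

\subsection{Comparison with earlier work}
The heart of the matter is the bound on the projective dimension.
In \cite{BS26} it is reached in four steps.
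First, $\tau$-regularity is transferred from $A$ to $B$ by means of Auslander and
Reiten's embedding $\tau_BM\subseteq\tau_AM$.
Second, a faithful $\tau_B$-regular module is found by genericity arguments which build on
work of Mousavand and Paquette.
Third, Voigt's Lemma and the Auslander-Reiten formulas show that this module has projective
dimension at most one.
Fourth, a theorem on sincere components leads back from $\cZ_t$ to $\cZ$.

We replace all four steps by Proposition~\ref{prop:key}: for an additive pair, every map of maximal
rank becomes injective modulo $I_\infty$.
Its proof uses neither geometry nor Auslander-Reiten theory.
The canonical decomposition of Derksen and Fei \cite{DF15}, which enters the proof of
(i) $\implies$ (ii) of Theorem~\ref{thm:main1} in \cite{BS26}, is not needed either.

Like \cite{BS26}, we pass between ranks and $\tau$-regularity through the
correspondence of Plamondon \cite{P13}, as refined in \cite{BS25}.
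It is quoted in \cite{BS26}; here we include a proof, so that the whole argument is visible.

Proposition~\ref{prop:key} was suggested by the theory of non-commutative rank of
Fortin and Reutenauer \cite{FR04} and Ivanyos, Qiao and Subrahmanyam \cite{IQS17}.
In their language, $I_\infty P_1$ is a shrunk subspace for the matrix space
$\Hom_A(P_1,P_0)$.
Testing maximality of rank by inserting an extra block is a familiar device, see \cite{IQS17}
and the proof of \cite[Lemma~3.6]{BS25}.
No result on non-commutative rank is used below.

\subsection{Conventions}
When an ideal $I$ is given, a bar denotes the functor $A/I\otimes_A-$.
Thus $\ov P=P/IP$ is a projective $A/I$-module if $P$ is a projective $A$-module, and
$\Coker(\ov g)=\Coker(g)/I\Coker(g)$ for every homomorphism $g$.

\subsection{Organization of the article}
Section~\ref{sec:prelim} is devoted to the known link between maximal rank and $\tau$-regularity.
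The new argument is in Section~\ref{sec:key}, which can be read on its own.
Theorems~\ref{thm:main1} and~\ref{thm:main2} and Corollary~\ref{cor:main3} are deduced in
Section~\ref{sec:components}.


\section{Preliminaries}\label{sec:prelim}

\subsection{Projective presentations}
Let $P_1$ and $P_0$ be projective, and let $S$ be a simple module with projective cover $Ae$,
where $e$ is an idempotent.
For $g\df P_1\to P_0$, the multiplicity of $S$ in $\Ima(g)$ is the rank of $eP_1\to eP_0$.
It is therefore largest on a dense open subset of $\Hom_A(P_1,P_0)$.
These finitely many open sets intersect, so $g$ has maximal rank exactly when it lies in all of them.
Hence the maps of maximal rank form a dense open set, and their cokernels share one
dimension vector $\bd$.
Put
$$
\cU(P_1,P_0):=\{N\in\md(A,\bd)\mid N\cong\Coker(g),\ g\df P_1\to P_0
\text{ of maximal rank}\}.
$$

We also see that maximality of rank, and with it additivity, is Morita invariant.
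So we may assume, as in the definition of $\md(A,\bd)$ in \cite[Section~3.1]{BS25}, that $A$ is
given by a quiver with relations.
Every module is then graded by the vertices, and $\md(A,\bd)$ consists of the module
structures on the graded space $V=\bigoplus_iK^{d_i}$.

Any projective presentation $f\df P_1\to P_0$ of a module $M$ is isomorphic to the direct sum of a
minimal presentation, an identity map and a map $P_f\to0$.
The projective module $P_f$ is unique up to isomorphism, and $P_{f\oplus g}\cong P_f\oplus P_g$.
The numbers $h_i:=\dim\Hom_A(P_i,M)$ depend only on $P_i$ and the dimension vector of $M$, and
\begin{equation}\label{eq:E}
h_1-h_0+\dim\End_A(M)=E(M)+\dim\Hom_A(P_f,M).
\end{equation}
Indeed, it suffices to check this for minimal $f$.
In that case $\tau M=\Ker(\nu f)$ by definition, where $\nu$ is the Nakayama functor.
Since $\Hom_A(M,\nu P_i)$ is naturally dual to $\Hom_A(P_i,M)$, the space $\Hom_A(M,\tau M)$ is
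dual to the cokernel of $\Hom_A(f,M)$.
The kernel of $\Hom_A(f,M)$ is $\End_A(M)$, and \eqref{eq:E} follows.

\subsection{Maximal rank and $\tau$-regularity}
The next proposition is known, see \cite{P13} and
\cite[Theorem~1.1, Lemmas~3.2 and~3.6]{BS25}.
The proof is a dimension count of the kind used in \cite{P13,DF15,BS25}.

\begin{Prop}\label{prop:dictionary}
For projective modules $P_1$ and $P_0$ we have:
\begin{itemize}\itemsep2mm
\item[(i)] A map $f\df P_1\to P_0$ with cokernel $M$ has maximal rank if and only if
$M$ is $\tau$-regular and $\Hom_A(P_f,M)=0$;
\item[(ii)] The set $\cU(P_1,P_0)$ is open and irreducible.
\end{itemize}
\end{Prop}

\begin{proof}
(i):
Regard $M$ as a point of $\md(A,\bd)$.
Let $H:=\Hom_A(P_1,P_0)$, and let $H_\bd\subseteq H$ be the locally closed set of maps whose
cokernel has dimension vector $\bd$.
Let $X$ be the variety of triples $(g,p,N)$ with $N\in\md(A,\bd)$ such that
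$$
P_1\xrightarrow{g}P_0\xrightarrow{p}N\to0
$$
is an exact sequence of modules.
A point of $X$ can be chosen in two ways.
\begin{itemize}\itemsep2mm
\item Choose $N$, then a surjection $p$ in the space $\Hom_A(P_0,N)$ of dimension $h_0$, and then a
surjection $g$ in the space $\Hom_A(P_1,\Ker(p))$ of dimension $\dim H-h_1$.
\item Choose $g\in H_\bd$, and then a surjection $p$ in the space of graded linear maps
$P_0\to V$ with $pg=0$, which has dimension $\dim\GL_\bd$.
The structure $N$ is induced by $p$, and it depends regularly on $p$.
\end{itemize}
Each of these three spaces is cut out by a linear system of constant rank whose coefficients
depend regularly on the earlier choices.
So each step passes to an open subset of a vector bundle.
Consequently the projection $X\to\md(A,\bd)$ is an open map, and the local dimension of $X$ at a
point $(f,p,M)$ is
$$
\dim_M\md(A,\bd)+h_0+\dim H-h_1=\dim_fH_\bd+\dim\GL_\bd.
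$$
By \eqref{eq:E} and $\dim\GL_\bd=\dim\cO_M+\dim\End_A(M)$, this says
$$
\dim H-\dim_fH_\bd=\bigl(E(M)-c(M)\bigr)+\dim\Hom_A(P_f,M).
$$
The same formula for a minimal presentation of $M$ shows that $E(M)-c(M)\ge0$.
The left side vanishes if and only if $H_\bd$ is dense in $H$, that is, if and only if $f$ has
maximal rank.
This proves (i).

(ii):
Take $f$ of maximal rank.
Then $H_\bd$ is open in $H$, so $X$ is irreducible by the second description.
Its image under the open map $X\to\md(A,\bd)$ is $\cU(P_1,P_0)$.
\end{proof}

\begin{Cor}\label{cor:open}
In each variety $\md(A,\bd)$ we have:
\begin{itemize}\itemsep2mm
\item[(i)] The $\tau$-regular modules form an open subset;
\item[(ii)] The modules of projective dimension at most one are $\tau$-regular and form an
open subset.
\end{itemize}
\end{Cor}

\begin{proof}
Let $f\df P_1\to P_0$ be a minimal presentation of $M$.
If $M$ is $\tau$-regular, then $\cU(P_1,P_0)$ is an open neighbourhood of $M$ consisting of
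$\tau$-regular modules.
If $\pdim_A(M)\le1$, then $f$ is injective.
So $f$ has maximal rank, and all maps $P_1\to P_0$ of maximal rank are injective.
\end{proof}


\section{Reduction of presentations of maximal rank}\label{sec:key}

\begin{Prop}\label{prop:key}
Let $(P_1,P_0)$ be additive, and let $I$ be the common annihilator of the cokernels of all
maps $P_1^s\to P_0^s$ of maximal rank, for all $s\ge1$.
If $f\df P_1^t\to P_0^t$ has maximal rank, then $\ov f$ is injective.
In particular,
$$
\pdim_{A/I}(\Coker(f))\le1.
$$
\end{Prop}

\begin{proof}
Let $x\in P_1^t$ with $f(x)\in IP_0^t$.
We have to show that $x\in IP_1^t$.
By the dual basis lemma it is enough that $\varphi(x)\in I$ for all $\varphi\in\Hom_A(P_1^t,A)$.
By the definition of $I$, this means that
$$
\varphi(x)y\in\Ima(h)
$$
for all $h\df P_1^s\to P_0^s$ of maximal rank and all $y\in P_0^s$.

Given $\varphi$, $h$ and $y$, define $u\df P_1^t\to P_0^s$ by $u(z):=\varphi(z)y$, and put
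$$
g:=\begin{pmatrix}f&0\\u&h\end{pmatrix}\df P_1^t\oplus P_1^s\to P_0^t\oplus P_0^s,
\qquad
W:=\{w\in P_0^s\mid(0,w)\in\Ima(g)\}.
$$
Then $W\supseteq\Ima(h)$.
The first projection maps $\Ima(g)$ onto $\Ima(f)$ with kernel $0\oplus W$, so additivity gives
$$
\rk(f)+\dim W=\rk(g)\le r(P_1^{t+s},P_0^{t+s})=\rk(f)+\rk(h).
$$
Therefore $W=\Ima(h)$, and $g$ has maximal rank.
The latter implies $I\Coker(g)=0$, and hence $(f(x),0)\in\Ima(g)$.
Subtracting this element from $g(x,0)=(f(x),u(x))$, we obtain $u(x)\in W=\Ima(h)$, as required.

Since $I\Coker(f)=0$, we now have a projective resolution
$$
0\to\ov{P_1^t}\xrightarrow{\ov f}\ov{P_0^t}\to\Coker(f)\to0
$$
over $A/I$.
\end{proof}


\section{Direct sums and reduction of $\tau$-regular components}\label{sec:components}

\subsection{Direct sums}
The following lemma shortens the argument for \cite[Lemma~3.3]{BS26}.
The point is that the modules $P_{f_i}$ need not be isomorphic to each other.

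\begin{Lem}\label{lem:sums}
Let $f_1,\ldots,f_t\df P_1\to P_0$ have maximal rank, with cokernels $N_1,\ldots,N_t$.
If $N_1\oplus\cdots\oplus N_t$ is $\tau$-regular, then $r(P_1^t,P_0^t)=t\cdot r(P_1,P_0)$.
\end{Lem}

\begin{proof}
Proposition~\ref{prop:dictionary}(i) gives $\Hom_A(P_{f_i},N_i)=0$.
All $N_j$ have the same dimension vector, so $\Hom_A(P_{f_i},N_j)=0$ for all $i,j$.
By Proposition~\ref{prop:dictionary}(i) again, $f_1\oplus\cdots\oplus f_t$ has maximal rank.
\end{proof}

\subsection{Proofs of the main results}
Let $\cZ$, $M$ and $f$ be as in Theorem~\ref{thm:main1}, and write $\cU_t:=\cU(P_1^t,P_0^t)$.
By Proposition~\ref{prop:dictionary}, the map $f$ has maximal rank and each $\cU_t$ is open and
irreducible.
So the closure of $\cU_t$ is an irreducible component, and no other component meets $\cU_t$.
As $M\in\cU_1$, the closure of $\cU_1$ is $\cZ$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
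(iii) $\implies$ (ii) $\implies$ (i):
The direct sum of $t$ copies of $f$ has maximal rank.
So its cokernel $M^t$ is $\tau$-regular, and it lies in $\cZ^t$.

(i) $\implies$ (iii):
By Corollary~\ref{cor:open}(i), the tuples $(N_1,\ldots,N_t)$ with $\tau$-regular direct sum form a
non-empty open subset of $\cZ\times\cdots\times\cZ$.
It meets the dense subset $\cU_1\times\cdots\times\cU_1$, and Lemma~\ref{lem:sums} applies.

(iii) $\implies$ (iv):
The ideal $I$ of Proposition~\ref{prop:key} annihilates $\cU_1$, hence $\cZ$, and
$\pdim_{A/I}(M)\le1$.

(iv) $\implies$ (iii):
Put $B:=A/I$.
By Corollary~\ref{cor:open}(ii) for $B$ and the density of $\cU_1$ in $\cZ$, there is a map
$g\df P_1\to P_0$ of maximal rank whose cokernel $N$ has $\pdim_B(N)\le1$.

We claim that $\ov g$ has maximal rank.
The linear map $\Hom_A(P_1,P_0)\to\Hom_B(\ov{P_1},\ov{P_0})$ is onto, so there is some $g'$ such that
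both $g'$ and $\ov{g'}$ have maximal rank.
Since $I\cZ=0$, reduction does not change the cokernels of $g$ and $g'$, and these have equal dimension.
The claim follows.

Each $N^t$ is $\tau_B$-regular by Corollary~\ref{cor:open}(ii).
So $(\ov{P_1},\ov{P_0})$ is additive, by Lemma~\ref{lem:sums} applied over $B$ to copies of $\ov g$.
For every $h\df P_1^t\to P_0^t$ we conclude that
$$
\dim\Coker(h)\ge\dim\Coker(\ov h)\ge t\cdot\dim N,
$$
which means $\rk(h)\le t\cdot r(P_1,P_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $M\in\cZ$ be any $\tau$-regular module, and keep the notation above.
By additivity, the irreducible set $\cZ^t$ meets $\cU_t$ in the point $M^t$.
So the closure of $\cU_t$ is the unique component $\cZ_t$ containing $\cZ^t$.
Hence $I_{\cZ_t}=I_{\cU_t}$, and $I_\infty$ is the ideal of Proposition~\ref{prop:key}.
That proposition gives $\pdim_B(N)\le1$ for all $N\in\cU_t$, which proves (ii) and (iii).

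If $N\in\cU_t$, then $N\oplus M\in\cU_{t+1}$ by additivity.
Thus $I_{\cU_{t+1}}\subseteq I_{\cU_t}$.
This chain becomes stationary because $\dim A<\infty$, which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main3}]
Theorem~\ref{thm:main1} yields (i) $\iff$ (ii) and (iii) $\implies$ (ii).
Assume (ii), and let $g$ be a map of maximal rank between any two projective modules.
Its cokernel is $\tau$-regular by Proposition~\ref{prop:dictionary}(i).
So Lemma~\ref{lem:sums} applies to $f_1=\cdots=f_t=g$ for every $t$, and (iii) follows.
\end{proof}

\Remark:
The two auxiliary results \cite[Theorem~1.9 and Proposition~1.11]{BS26} can be read off from
the proof of (iv) $\implies$ (iii).
The claim made there uses only $I\cZ=0$, and it applies equally to $f$.
So $M$ is $\tau_{A/I}$-regular whenever $I\cZ=0$.
Next, suppose that $\cZ$ consists of sincere modules and $\pdim_A(\cZ)\le1$, and take $g$ and $N$
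as in that proof, with $I=0$.
Then $\Hom_A(P_g,N)=0$ forces $P_g=0$.
Thus $g$ is injective, so is $f$, and $\pdim_A(M)\le1$.
This last argument is the one given in \cite{BS26}.


\end{document}
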